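# A Short Proof of the Classification of Poisson-Lie Structures on the Infinite Jet Group of the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elementary, self-contained proof is given of the Kupershmidt–Stoyanov classification of Poisson-Lie structures on the group $G_\infty$ of formal diffeomorphisms of the line. One coefficient of the Yang-Baxter equation determines all its solutions, and one dilation reduces the completeness of the list to two linear equations in two unknowns. The same argument classifies the Lie bialgebra structures.

Write $G_\infty$ for the set of real formal series $x(u)=\sum_{i\ge1}x_iu^i$ with $x_1\neq0$. It is a group under composition, $(xy)(u)=x(y(u))$, with unit $e(u)=u$. A function on $G_\infty$ is *smooth* if it is a smooth function of finitely many of the $x_i$. A *Poisson-Lie structure* [1,3] is a bracket with smooth coefficients $\{x_i,x_j\}=\omega_{ij}=-\omega_{ji}$ such that

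$$\sum_i\frac{\partial\omega_{jk}}{\partial x_i}\,\omega_{il}+c.p.=0,\tag{1a}$$

$$\omega_{ij}(z)=\sum_{k,l}\Bigl[\omega_{kl}(x)\frac{\partial z_i}{\partial x_k}\frac{\partial z_j}{\partial x_l}+\omega_{kl}(y)\frac{\partial z_i}{\partial y_k}\frac{\partial z_j}{\partial y_l}\Bigr],\qquad z=xy.\tag{1b}$$

Here $c.p.$ stands for the two cyclically permuted terms. Which brackets satisfy these conditions? Kupershmidt and Stoyanov [3, Theorem 1 and Corollary 2] gave the following answer.

**Theorem 1.** *Let $d\ge1$, and let $(\mu_n)_{n\ge1}$ be a real sequence with $\mu_1=\dots=\mu_d=0$ and $\mu:=\mu_{d+1}\ne0$. Define $\lambda_{d+1,n}=-\lambda_{n,d+1}$ by $\lambda_{d+1,d+1}=0$ and, for $n\neq d+1$, by*

$$\lambda_{d+1,n}=-\frac1{(d+1-n)\mu}\Bigl[d\mu\,\mu_{n+d}-\sum_{s=1}^{n-1}(n+d+1-2s)\,\mu_{n+d+1-s}\,\lambda_{s,d+1}\Bigr].\tag2$$

*Assume that*

$$\mu_{2d+1}=-\frac1{d\mu}\sum_{s=2}^d2(d+1-s)\,\mu_{2d+2-s}\,\lambda_{s,d+1},\tag3$$

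*and put*

$$\lambda_{mn}=\mu^{-1}\bigl(\mu_m\lambda_{d+1,n}-\mu_n\lambda_{d+1,m}\bigr),\qquad m,n\ge1.\tag4$$

*Then*

$$\omega_{ij}(x)=\sum_{p=1}^i\sum_{q=1}^j\Bigl[pq\,x_px_q\,\lambda_{i-p+1,j-q+1}-\lambda_{pq}\sum_{r_1+\dots+r_p=i}x_{r_1}\cdots x_{r_p}\sum_{s_1+\dots+s_q=j}x_{s_1}\cdots x_{s_q}\Bigr]\tag5$$

*is a Poisson-Lie structure on $G_\infty$. Every nonzero Poisson-Lie structure on $G_\infty$ comes from exactly one such pair $(d,(\mu_n))$.*

*Remark.* By (2), $\lambda_{1,d+1}=\mu$, and $\lambda_{d+1,n}$ is a rational function of $\mu_{d+1},\dots,\mu_{d+n}$. So (3) expresses $\mu_{2d+1}$ through $\mu_{d+1},\dots,\mu_{2d}$ and leaves the other parameters free. The classification holds on both components of $G_\infty$.

The proof outlined in [3], with details deferred to [7], has three substantial parts. Each is replaced below by a short argument.

(i) Solving the quadratic Yang-Baxter system becomes a comparison of two coefficients in a linear equation (Lemma 1). This is the main new step.

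(ii) The analysis of an infinite linear system for cocycles becomes a four-line computation (Lemma 2).

(iii) The inductive uniqueness proof for an infinite system of partial differential equations becomes the fact that a function with zero differential is locally constant (Theorem 2).

There are two closely related later works. Ng and Taft [6] showed that the Lie bialgebra structures on the Witt and Virasoro algebras, and on certain subalgebras, come from $r$-matrices of the form $a\wedge b$. Their tensors are finite sums, whereas here finite rank has to be proved. Stoyanov [8] announces in his introduction a short proof of the classification for the formal group of diffeomorphisms that need not fix the origin. I have not been able to examine those two proofs, so the comparison above is with the route described in [3]. Borrowed ideas are credited where they occur, but no result from the references is assumed.

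We use the generating series of [3]. Let $\Lambda$ be the space of skew-symmetric series in $uv\,\mathbb R[[u,v]]$, and put $\Omega(u,v;x)=\sum\omega_{ij}(x)u^iv^j\in\Lambda$. Smoothness and derivatives of $\Lambda$-valued functions are understood coefficientwise. Since $\partial z(u)/\partial x_k=y(u)^k$ and $\partial z(u)/\partial y_k=x'(y(u))u^k$, condition (1b) reads

$$\Omega(u,v;xy)=\Omega(y(u),y(v);x)+\Omega(u,v;y)\,x'(y(u))\,x'(y(v)).$$

Set

$$c(x)=\frac{\Omega(u,v;x)}{x'(u)x'(v)},\qquad y^*\psi=\frac{\psi(y(u),y(v))}{y'(u)y'(v)}\quad(\psi\in\Lambda).$$

Then (1b) is equivalent to

$$c(xy)=y^*c(x)+c(y).\tag6$$

As $(xy)^*=y^*x^*$, every $\varphi=\sum\lambda_{mn}u^mv^n\in\Lambda$ gives a solution $c(x)=\varphi-x^*\varphi$, that is,

$$\Omega(u,v;x)=\varphi(u,v)\,x'(u)x'(v)-\varphi(x(u),x(v)).\tag7$$

The coefficients of (7) are the expressions (5).

Next we compute the Jacobi expression of (7), as in [3] and [8, §3]. Put

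$$\Phi(u,v,w)=\varphi(u,v)\bigl[\partial_u\varphi(w,u)+\partial_v\varphi(w,v)\bigr]+c.p.$$

Write $U,V,W$ for $x(u),x(v),x(w)$, and $\dot\varphi$ for the derivative of $\varphi$ in its first argument. By the Leibniz rule,

$$\{\{U,V\},W\}=\varphi(u,v)\bigl[V'\partial_u\Omega(u,w)+U'\partial_v\Omega(v,w)\bigr]+\dot\varphi(U,V)\Omega(w,u)+\dot\varphi(V,U)\Omega(v,w).$$

In the cyclic sum, the last two terms may be replaced by $\Omega(u,v)[\dot\varphi(U,W)+\dot\varphi(V,W)]$. Now substitute (7) and

$$\partial_u\Omega(u,w)=\dot\varphi(u,w)U'W'+\varphi(u,w)U''W'-\dot\varphi(U,W)U',$$

together with the same formula for $\partial_v\Omega(v,w)$. The terms $\pm\varphi(u,v)U'V'[\dot\varphi(U,W)+\dot\varphi(V,W)]$ cancel. So do the second derivatives, since the total coefficient of $U''V'W'$ is $\varphi(u,v)[\varphi(u,w)+\varphi(w,u)]=0$. What remains is

$$\{\{U,V\},W\}+c.p.=\Phi(U,V,W)-\Phi(u,v,w)\,U'V'W'.\tag8$$

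Fix from now on the dilation $t(u)=-2u$. At $x=t$, the right side of (8) is $\Phi$ with each term of degree $N$ multiplied by $(-2)^N-(-2)^3$. All terms of $\varphi$ have degree at least $3$, so $N\ge5$. Hence *(7) is a Poisson-Lie structure if and only if $\Phi=0$.* This is the classical Yang-Baxter equation.

To solve it, give $u\mathbb R[[u]]$ the Lie bracket

$$[a,b]=a'b-ab',\qquad\text{so that}\qquad[u^i,u^j]=(i-j)u^{i+j-1}.$$

This Lie algebra acts on $\Lambda$ by $a.\psi=[a(u),\psi]_u+[a(v),\psi]_v$, where the subscript names the variable in which the bracket is taken. Write $a\wedge b=a(u)b(v)-b(u)a(v)$. Grouping the six terms of $\Phi$ by the variable that is differentiated gives

$$\Phi=\varphi(w,\cdot).\varphi+[\varphi(w,u),\varphi(w,v)]_w.\tag9$$

Call the series $\psi_i$ in $\psi=\sum_{i\ge1}u^i\psi_i(v)$ the *rows* of $\psi\in\Lambda$. If $\psi_m$ is the first nonzero row, then

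$$\operatorname{ord}\psi_m>m.\tag{10}$$

Indeed, for $j\le m$ the coefficient of $u^mv^j$ is minus that of $u^jv^m$, and is therefore zero.

**Lemma 1.** *Let $f=\mu u^{d+1}+\cdots$ with $d\ge1$ and $\mu\ne0$. If $0\ne\psi\in\Lambda$ and $f.\psi=0$, then $\psi_1\ne0$ and $[f,\psi_{d+1}]=-d\mu\,\psi_1$.*

*Proof.* Let $\psi_m$ be the first nonzero row. We have

$$f.\psi=\sum_{i\ge m}\Bigl([f,u^i](u)\,\psi_i(v)+u^i\,[f,\psi_i](v)\Bigr),\qquad[f,u^i]=(d+1-i)\mu\,u^{i+d}+\cdots.$$

The coefficients of $u^m$ and $u^{m+d}$ give

$$[f,\psi_m]=0,\qquad[f,\psi_{m+d}]=(m-d-1)\mu\,\psi_m.$$

The lowest term of the first equation shows that $\operatorname{ord}\psi_m=d+1$. So $m<d+1$ by (10), and the right side of the second equation has order exactly $d+1$. The left side can have this order only if $\psi_{m+d}$ has a nonzero linear term. By skew-symmetry $\psi_1\ne0$. Thus $m=1$, and the second equation is the one claimed. ∎

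This yields the description of the solutions stated in [3, Theorem 1a].

**Theorem 1a.** *The nonzero solutions $\varphi\in\Lambda$ of $\Phi=0$ are exactly the series $\varphi=\mu^{-1}f\wedge g$, where $f,g\in u\mathbb R[[u]]$ satisfy*

$$f=\mu u^{d+1}+\cdots,\quad d\ge1,\quad\mu\ne0,\qquad[f,g]=-d\mu f.\tag{11}$$

*Moreover, $f$ is the first row of $\varphi$.*

*Proof.* Assume (11) and let $\varphi=\mu^{-1}f\wedge g$. The coefficient of $u^{d+1}$ in $[f,g]$ shows that $g=-\mu u+\cdots$, so the first row of $\varphi$ is $f$. Also $f.\varphi=0$ and $g.\varphi=d\mu\,\varphi$. Since $\varphi(w,\cdot)=\mu^{-1}(f(w)g-g(w)f)$, formula (9) gives

$$\Phi=d\,f(w)\,\varphi+\mu^{-1}[f,g](w)\,\varphi=0.$$

(This is the known $r$-matrix of a two-dimensional subalgebra [5].)

Conversely, let $\varphi\ne0$ satisfy $\Phi=0$, and let $f=\varphi_m$ be its first nonzero row. By (10), $f=\mu u^{d+1}+\cdots$ with $d\ge1$ and $\mu\neq0$. In terms of rows, (9) says

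$$0=\sum_{i\ge m}w^i\,\varphi_i.\varphi+\sum_{i,j\ge m}(i-j)\,w^{i+j-1}\varphi_i(u)\varphi_j(v).$$

The second sum is divisible by $w^{2m}$, so the coefficient of $w^m$ gives $f.\varphi=0$. By Lemma 1, $m=1$, and $g=\varphi_{d+1}$ satisfies (11). By the first paragraph, the difference $\varphi-\mu^{-1}f\wedge g$ is annihilated by $f$ and has zero first row. By Lemma 1 again, it is zero. ∎

To recover the formulae of Theorem 1, write $f=\sum\mu_nu^n$ and $g=\sum\lambda_{d+1,n}u^n$. Adding a multiple of $f$ to $g$ changes neither $\varphi$ nor (11), so we take $\lambda_{d+1,d+1}=0$. Then $\varphi=\mu^{-1}f\wedge g$ is (4). The coefficient of $u^{n+d}$ in $[f,g]=-d\mu f$ is

$$\sum_{s=1}^n(n+d+1-2s)\,\mu_{n+d+1-s}\,\lambda_{d+1,s}=-d\mu\,\mu_{n+d},\qquad n\ge1.$$

For $n\ne d+1$ this is (2). For $n=d+1$ the term $s=n$ vanishes and the term $s=1$ equals $-2d\mu\,\mu_{2d+1}$, so this is (3). Thus Theorem 1 lists each nonzero solution of $\Phi=0$ exactly once.

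It remains to show that every Poisson-Lie structure has the form (7) for a unique $\varphi$. Let $\mathcal G_\infty$ be the Lie algebra spanned by $e_n=u^{n+1}$, $n\ge0$, and put $e_{ij}=e_i\wedge e_j$. Then

$$[e_n,e_m]=(n-m)e_{n+m},\qquad e_n.e_{ij}=(n-i)e_{n+i,j}+(n-j)e_{i,n+j}.$$

The elements of $\Lambda$ are the possibly infinite combinations of the $e_{ij}$ with $0\le i<j$. We say that $e_{ij}$ has *weight* $i+j$, so all weights in $\Lambda$ are positive. A *cocycle* is a linear map $\alpha:\mathcal G_\infty\to\Lambda$ with

$$\alpha([a,b])=a.\alpha(b)-b.\alpha(a).\tag{12}$$

Reduction to cocycles that preserve weight is a standard device [2], also used in [7, §3].

**Lemma 2.** *If $\alpha$ is a cocycle and each $\alpha(e_n)$ has weight $n$, then $\alpha=0$.*

*Proof.* The weights force $\alpha(e_0)=0$, $\alpha(e_1)=p\,e_{01}$ and $\alpha(e_2)=q\,e_{02}$ for some $p,q\in\mathbb R$. Applying (12) to the pairs $(e_2,e_1)$, $(e_3,e_1)$, $(e_4,e_1)$, $(e_3,e_2)$ in turn gives

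$$\begin{aligned}
\alpha(e_3)&=(p+q)\,e_{03}-(2p+q)\,e_{12},\\
\alpha(e_4)&=(2p+q)\,e_{04}-(3p+q)\,e_{13},\\
\alpha(e_5)&=(3p+q)\,e_{05}-(4p+q)\,e_{14},\\
\alpha(e_5)&=(p+2q)\,e_{05}-(4p+6q)\,e_{23}.
\end{aligned}$$

Hence $4p+q=4p+6q=0$, and $p=q=0$. Since $e_0,e_1,e_2$ generate $\mathcal G_\infty$, we get $\alpha=0$. ∎

**Theorem 2.** *Every smooth solution $c:G_\infty\to\Lambda$ of (6) is $c(x)=\varphi-x^*\varphi$ for a unique $\varphi\in\Lambda$.*

*Proof.* The operator $t^*$ acts in weight $n$ as $(-2)^n$, so $1-t^*$ is invertible on $\Lambda$. There is therefore a unique $\varphi$ with $c(t)=\varphi-t^*\varphi$. After subtracting $\varphi-x^*\varphi$ from $c(x)$ we have $c(t)=0$, and we must show that $c=0$.

By (6), $c(e)=0$. For $a\in u\mathbb R[[u]]$ put $\alpha(a)=\partial_s\,c(u+sa)|_{s=0}$. In (6) take $x=u+sa$ and $y=u+rb$, so that $xy=u+sa+rb+sr\,a'b+O(sr^2)$. Applying $\partial_s\partial_r$ at $s=r=0$ gives

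$$H(a,b)+\alpha(a'b)=-b.\alpha(a),$$

where $H$ is the Hessian of $c$ at $e$. Since $H$ is symmetric, antisymmetrizing in $a,b$ gives (12).

Because $c(t)=0$, equation (6) gives $c(xt)=t^*c(x)$ and $c(ty)=c(y)$. For $x=u+se_n$ and $y=u+(-2)^nse_n$ we have $xt=ty$, hence $t^*c(x)=c(y)$. Differentiating at $s=0$ gives $t^*\alpha(e_n)=(-2)^n\alpha(e_n)$, so $\alpha(e_n)$ has weight $n$. By Lemma 2, all $\alpha(e_n)$ vanish. Each coefficient of $\alpha(a)$ involves only finitely many coefficients of $a$, so $\alpha=0$ on all of $u\mathbb R[[u]]$.

We finish as one does for finite-dimensional groups [4]. Given $y\in G_\infty$ and $k\ge1$, choose $a$ with $a(y(u))=u^k$. By (6),

$$c(y+su^k)=y^*c(u+sa)+c(y),$$

so $\partial c/\partial y_k=y^*\alpha(a)=0$. Thus $c$ is constant on each of the sets $y_1>0$ and $y_1<0$. They contain $e$ and $t$ respectively, so $c=0$. ∎

This completes the proof of Theorem 1. The classification of Lie bialgebra structures [3, Theorems 3 and 4] follows from the same steps.

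**Corollary.** *Every cocycle $\alpha:\mathcal G_\infty\to\Lambda$ is $\alpha(a)=a.\varphi$ for a unique $\varphi\in\Lambda$. It satisfies the co-Jacobi identity if and only if $\Phi=0$. Hence differentiation at $e$ is a bijection from the Poisson-Lie structures on $G_\infty$ to the $\Lambda$-valued Lie bialgebra structures on $\mathcal G_\infty$.*

*Proof.* The element $e_0$ acts in weight $n$ as $-n$, so $\alpha(e_0)=e_0.\varphi$ for a unique $\varphi$. The cocycle $\beta(a)=\alpha(a)-a.\varphi$ vanishes at $e_0$, and (12) gives $e_0.\beta(e_n)=-n\beta(e_n)$. By Lemma 2, $\beta=0$.

Now $a\mapsto a.\varphi$ is the derivative of (7) at $e$. Since $\omega_{ij}(e)=0$, the derivative of the left side of (1a) at $e$ along $e_n$ is the co-Jacobi expression of $\alpha$ at $e_n$. By (8) it vanishes when $\Phi=0$. For $n=0$ its generating series is $(u\partial_u+v\partial_v+w\partial_w-3)\Phi$. This vanishes only when $\Phi=0$, because all terms of $\Phi$ have degree at least $5$. ∎

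The simplest solutions of (11) are $f=u^{d+1}$, $g=-u$. They give $\varphi=e_0\wedge e_d$, the structures of Michaelis [5] and Taft [9]. In general, (11) can be written as $(g/f)'=d\mu/f$. So relation (3) says exactly that the Laurent series $1/f$ has zero residue, and if $\tau$ is a primitive of $1/f$, then

$$\varphi(u,v)=d\,f(u)f(v)\bigl(\tau(v)-\tau(u)\bigr).$$
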